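\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Hyperreflexivity of module homomorphisms]
{A short proof of hyperreflexivity for module homomorphisms between non-commutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a von Neumann algebra. Alaminos, Extremera, Godoy, and Villena proved that the right $\M$-module homomorphisms from $L^p(\M)$ to $L^q(\M)$ form a reflexive space of continuous operators for $0<p,q\le\infty$, and a hyperreflexive one if (i) $1\le q<p\le\infty$, or (ii) $1\le p,q\le\infty$ and $\M$ is injective. We give a short proof of this theorem. In case (i), the Hahn--Banach theorem and Clarkson's inequalities replace the theory of ultraproducts and yield an explicit constant independent of $\M$. In case (ii), the constant $8$ is lowered to $2\pi$.
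\end{abstract}

\maketitle

\section*{Introduction}

An algebra $\A$ of operators on a Hilbert space is reflexive when it contains every operator that preserves all of its invariant subspaces. It is hyperreflexive when the distance from any operator $T$ to $\A$ is at most a fixed multiple of $\sup_e\Vert e^\perp Te\Vert$, where $e$ runs over the projections onto those subspaces. Estimates of this kind go back to Arveson \cite{Ar}, and Christensen \cite{Ch} obtained one for injective von Neumann algebras. The recent preprint \cite{O} announces one for all von Neumann algebras on Hilbert spaces; it plays no part in what follows.

The corresponding notions for a closed subspace $\mathcal{S}$ of the space $B(\mathcal{X},\mathcal{Y})$ of continuous operators between two Banach spaces come from Loginov and Shulman \cite{LS} and Larson \cite{La}. Put
\[
\delta(T)=\sup_{\Vert x\Vert\le1}\ \inf_{S\in\mathcal{S}}\Vert T(x)-S(x)\Vert .
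\]
Reflexivity means that each $T\in B(\mathcal{X},\mathcal{Y})$ with $\delta(T)=0$ lies in $\mathcal{S}$, and this definition also applies to quasi-Banach spaces. Hyperreflexivity with constant at most $C$ means that $\dist(T,\mathcal{S})\le C\delta(T)$ for all $T\in B(\mathcal{X},\mathcal{Y})$.

Our subject is the space $\mathcal{S}=\Hom_\M(L^p,L^q)$ of all right module homomorphisms between the Haagerup spaces $L^p=L^p(\M)$ and $L^q=L^q(\M)$ of an arbitrary von Neumann algebra $\M$. For a linear map $T\colon L^p\to L^q$ and $a\in\M$, write
\[
(aT)(x)=T(xa),\qquad (Ta)(x)=T(x)a,\qquad \ad(T)(a)=aT-Ta,
\]
and let $\alpha(T)=\sup\{\Vert e^\perp Te\Vert : e\in\M\text{ projection}\}$. Alaminos, Extremera, Godoy, and Villena \cite{AEGV} proved that $\Hom_\M(L^p,L^q)$ is a reflexive subspace of $B(L^p,L^q)$ for all $0<p,q\le\infty$. They also proved the estimate
\[
\dist\bigl(T,\Hom_\M(L^p,L^q)\bigr)\le C\alpha(T)\le C\delta(T)
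\qquad(T\in B(L^p,L^q))
\]
in two situations:
\begin{enumerate}
\item[(i)] for $1\le q<p\le\infty$, with a constant $C=C_{p,q}$ common to all $\M$;
\item[(ii)] for $1\le p,q\le\infty$ and injective $\M$, with $C=8$.
\end{enumerate}
The purpose of this paper is to give a simpler proof of these statements. No result of \cite{AEGV} is assumed.

The main change concerns (i). The proof in \cite{AEGV} is by contradiction and gives no value for $C_{p,q}$ when $1<q<p<\infty$. It rests on Raynaud's theorem \cite{Ra} that an ultraproduct of non-commutative $L^p$-spaces is again such a space, compatibly with products, and on the description of the module homomorphisms by Junge and Sherman \cite[Theorem~2.5]{JS}. We need neither theorem. Instead, we restrict the bilinear form of $T$ to the tensors $\sum x_i\otimes y_i$ with $\sum x_iy_i=0$, and show that the norm $d$ of this restriction satisfies
\[
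d\le\kappa d+6\Vert\ad(T)\Vert ,
\]
where $\kappa<1$ comes from Clarkson's inequalities. This argument occupies Section~\ref{s1}.

Section~\ref{s2} compares $\Vert\ad(T)\Vert$, $\alpha(T)$, and $\delta(T)$, and proves reflexivity. Automatic continuity, obtained in \cite{AEGV} through separating spaces and the stability lemma, follows at once from a factorization already used in Section~\ref{s1}.

Section~\ref{s3} contains the distance estimates. We obtain $C=2\pi$ if $p=\infty$, if $q=1$, or if $\M$ is injective. The injective case is treated by the classical method of averaging and, as in \cite{AEGV}, it depends on the structure theory of injective algebras. For $1<q<p<\infty$ we obtain
\[
C_{p,q}=12\pi m2^m,\qquad\text{where }\ m=\max\{r,r^*\},\quad \tfrac1r=\tfrac1q-\tfrac1p .
\]
A sharper convexity inequality reduces this to $96\pi(m-1)$.

Throughout, $r^*$ denotes the exponent conjugate to $r$, and $e^\perp=1-e$. No separability or $\sigma$-finiteness is assumed.

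\section{Analysing bilinear maps through convexity}\label{s1}

Kalton \cite{K1} proved that a quasi-linear functional on a $B$-convex Banach space, in particular on a uniformly convex one, is at finite distance from a linear functional. Cabello S\'anchez \cite[Section~2]{CS}, improving another result of Kalton \cite{K2}, showed that a homogeneous map on a Schatten class which almost commutes with the module action is quasi-linear, by writing two operators as multiples of a common one. (His splitting theorem for $q<p$ is then proved with ultrapowers.) These two ideas lie behind this section. We borrow the common factor in Lemma~\ref{two}, and in Theorem~\ref{bil} a direct computation takes the place of the theory of quasi-linear maps.

We recall the standard facts that we use; see \cite{FK,PX,Te}. The space $L^p$ consists of the measurable operators $x$, affiliated with a semifinite crossed product $\mathcal{R}$ of $\M$, on which the dual action is given by $\theta_\sigma(x)=\exp(-\sigma/p)x$. In particular $L^\infty=\M$. Each $L^p$ is complete, its positive cone is closed, $\Vert\cdot\Vert_p^{\min\{p,1\}}$ is subadditive, and H\"older's inequality holds for all positive exponents. If $x=v|x|$ is the polar decomposition of $x\in L^p$, then $v\in\M$ and $\Vert\,|x|^c\Vert_{p/c}=\Vert x\Vert_p^c=\Vert x^*\Vert_p^c$ for $c>0$. For $1\le p<\infty$, the pairing $\Tr(xy)=\Tr(yx)$ identifies the dual of $L^p$ isometrically with $L^{p^*}$.

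Finally, if $1<s<\infty$ and $m=\max\{s,s^*\}$, then
\begin{equation}\label{clarkson}
\Vert z+w\Vert_s^m+\Vert z-w\Vert_s^m\le 2^{m-1}\bigl(\Vert z\Vert_s^m+\Vert w\Vert_s^m\bigr)
\qquad(z,w\in L^s).
\end{equation}
These are Clarkson's inequalities \cite[Section~5]{FK}. For $s<2$ they are usually stated with the right-hand side $2(\Vert z\Vert_s^s+\Vert w\Vert_s^s)^{m/s}$, which by convexity does not exceed the one above.

The first lemma is a well-known form of Douglas factorization \cite{Do}; compare \cite[Section~2]{JS}.

\begin{lemma}\label{factor}
Let $0<p<\infty$, let $\nu=\min\{p,2\}$, and let $(x_n)$ be a finite or infinite sequence in $L^p$ with $\sum\Vert x_n\Vert_p^\nu<\infty$. Then there are a positive $h\in L^p$ and contractions $a_n\in\supp(h)\M$ such that $x_n=ha_n$ for all $n$ and $\Vert h\Vert_p^\nu\le\sum\Vert x_n\Vert_p^\nu$.
\end{lemma}

\begin{proof}
Since $\Vert\cdot\Vert_{p/2}^{\nu/2}$ is subadditive, $\sum x_nx_n^*$ converges in $L^{p/2}$, and its square root $h$ satisfies the norm estimate. As $x_nx_n^*\le h^2$, the rule $h\zeta\mapsto x_n^*\zeta$, extended by zero on $\ker h$, defines a contraction in $\mathcal{R}$. Its adjoint $a_n$ is the unique element of $\supp(h)\mathcal{R}$ with $x_n=ha_n$. The dual action multiplies $x_n$ and $h$ by the same scalar, so by uniqueness it fixes $a_n$. Thus $a_n\in\M$.
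\end{proof}

For the rest of this section, fix $1<p,t,s<\infty$ with $\frac1p+\frac1t=\frac1s$, and put $m=\max\{s,s^*\}$. Each $z\in L^s$ can be written as
\begin{equation}\label{polar}
z=xy,\qquad \Vert x\Vert_p\le1,\qquad \Vert y\Vert_t=\Vert z\Vert_s .
\end{equation}
Indeed, if $z=v|z|$ has norm one, take $x=v|z|^{s/p}$ and $y=|z|^{s/t}$; in general, rescale $y$. We call a continuous bilinear functional $\varphi$ on $L^p\times L^t$ \emph{$\varepsilon$-balanced} if
\[
|\varphi(xa,y)-\varphi(x,ay)|\le\varepsilon\Vert x\Vert_p\Vert a\Vert\Vert y\Vert_t
\qquad(x\in L^p,\ a\in\M,\ y\in L^t).
\]

\begin{lemma}\label{two}
Let $\psi$ be $\varepsilon$-balanced, and let $x_1,x_2\in L^p$ and $y_1,y_2\in L^t$ have norm at most one. Then
\[
|\psi(x_1,y_1)+\psi(x_2,y_2)|\le\Vert\psi\Vert\,\Vert x_1y_1+x_2y_2\Vert_s+12\varepsilon .
\]
\end{lemma}

\begin{proof}
Put $z=x_1y_1+x_2y_2$, and use \eqref{polar} to write $-z=x_3y_3$ with $\Vert x_3\Vert_p\le1$ and $\Vert y_3\Vert_t=\Vert z\Vert_s\le2$. Lemma~\ref{factor} gives $x_i=ha_i$ for $i=1,2,3$, with $\Vert h\Vert_p\le3$. We have $h\sum a_iy_i=\sum x_iy_i=0$ and $\supp(h)a_i=a_i$, so $\sum a_iy_i=0$. Therefore
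\[
\Bigl|\sum_{i=1}^3\psi(x_i,y_i)\Bigr|
=\Bigl|\sum_{i=1}^3\bigl(\psi(ha_i,y_i)-\psi(h,a_iy_i)\bigr)\Bigr|
\le3\varepsilon(1+1+2).
\]
Since $|\psi(x_3,y_3)|\le\Vert\psi\Vert\Vert z\Vert_s$, the lemma follows.
\end{proof}

\begin{theorem}\label{bil}
Let $\varphi$ be an $\varepsilon$-balanced functional on $L^p\times L^t$. Then there is $\xi\in L^{s^*}$ such that
\[
|\varphi(x,y)-\Tr(\xi xy)|\le 6m2^m\varepsilon\Vert x\Vert_p\Vert y\Vert_t
\qquad(x\in L^p,\ y\in L^t).
\]
\end{theorem}

\begin{proof}
Give the algebraic tensor product $L^p\otimes L^t$ the projective norm, so that its dual is the space of continuous bilinear functionals. Let $K$ be the kernel of the multiplication map $L^p\otimes L^t\to L^s$, and let $d=\Vert\varphi|_K\Vert<\infty$. By the Hahn--Banach theorem there is a functional $\psi$ with
\[
\psi|_K=\varphi|_K,\qquad\Vert\psi\Vert=d.
\]
It is again $\varepsilon$-balanced, because $xa\otimes y-x\otimes ay\in K$. The difference $\varphi-\psi$ factors through multiplication, and \eqref{polar} shows that the resulting linear functional is defined and bounded on all of $L^s$. Hence there is $\xi\in L^{s^*}$ with $\varphi(x,y)-\Tr(\xi xy)=\psi(x,y)$. It remains to prove that $d\le6m2^m\varepsilon$.

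Take $w\in K$ with $\Vert w\Vert<1$. Write it as a finite convex combination $w=\sum\lambda_i\,x_i\otimes y_i$ with $\Vert x_i\Vert_p,\Vert y_i\Vert_t\le1$. The products $z_i=x_iy_i$ lie in the unit ball of $L^s$ and satisfy $\sum\lambda_iz_i=0$. Thus $z_i=\sum_j\lambda_j(z_i-z_j)$, and convexity gives
\[
\sum_i\lambda_i\Vert z_i\Vert_s^m\le\sum_{i,j}\lambda_i\lambda_j\Vert z_i-z_j\Vert_s^m .
\]
Averaging \eqref{clarkson} over the pairs $(z_i,z_j)$, we deduce that
\[
\sum_{i,j}\lambda_i\lambda_j\Vert z_i+z_j\Vert_s^m\le(2^m-1)\sum_i\lambda_i\Vert z_i\Vert_s^m\le2^m-1 .
\]
By Jensen's inequality,
\begin{equation}\label{gain}
\sum_{i,j}\lambda_i\lambda_j\Vert z_i+z_j\Vert_s\le2\kappa,
\qquad\text{where }\ \kappa=(1-2^{-m})^{1/m}\le1-\frac1{m2^m}.
\end{equation}
Now Lemma~\ref{two} yields
\[
2|\varphi(w)|=2|\psi(w)|
=\Bigl|\sum_{i,j}\lambda_i\lambda_j\bigl(\psi(x_i,y_i)+\psi(x_j,y_j)\bigr)\Bigr|
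\le2\kappa d+12\varepsilon .
\]
Taking the supremum over $w$ gives $d\le\kappa d+6\varepsilon$. Hence $d\le6\varepsilon/(1-\kappa)\le6m2^m\varepsilon$.
\end{proof}

\section{Commutator estimates and reflexivity}\label{s2}

\subsection{Estimates through projections}

As in \cite{AEGV}, the link between $\ad(T)$ and $\alpha(T)$ is the identity
\begin{equation}\label{proj}
eT-Te=eTe^\perp-e^\perp Te\qquad(e\in\M\text{ projection}).
\end{equation}
The next proposition appears there with $8$ in place of $2\pi$. The improvement comes from averaging over half-planes, a device familiar in the scalar case \cite[Lemma~6.3]{Ru}.

\begin{proposition}\label{primary}
Let $0<p,q\le\infty$, and let $T\colon L^p\to L^q$ be linear.
\begin{enumerate}
\item[(i)] We have $\alpha(T)\le\delta(T)$, where the value $\infty$ is allowed.
\item[(ii)] If $p,q\ge1$ and $T$ is continuous, then $\Vert\ad(T)\Vert\le2\pi\alpha(T)$.
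\end{enumerate}
\end{proposition}

\begin{proof}
(i) For every homomorphism $\Phi$ we have $(e^\perp Te)(x)=(T-\Phi)(xe^\perp)e$. Take norms, then the infimum over $\Phi$, and then the supremum over $\Vert x\Vert_p\le1$ and $e$.

(ii) Let $u\in\M$ be a unitary with finite spectrum, and let $e_\sigma$ be its spectral projection for the half-plane $\{\zeta:\operatorname{Re}(\exp(-i\sigma)\zeta)>0\}$. Evaluation at each point of the spectrum shows that
\[
u=\frac12\int_0^{2\pi}\exp(i\sigma)\,e_\sigma\,d\sigma .
\]
By \eqref{proj}, $\Vert\ad(T)(e_\sigma)\Vert\le2\alpha(T)$, so $\Vert\ad(T)(u)\Vert\le2\pi\alpha(T)$. Such unitaries are norm dense in the unitary group, whose closed convex hull is the unit ball of $\M$ by the Russo--Dye theorem \cite{RD}.
\end{proof}

\subsection{Automatic continuity and reflexivity}

\begin{theorem}\label{refl}
Let $0<p,q\le\infty$. Then $\Hom_\M(L^p,L^q)$ is contained in $B(L^p,L^q)$ and is reflexive.
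\end{theorem}

\begin{proof}
Let $\Phi$ be a homomorphism. If $p=\infty$, then $\Phi(x)=\Phi(1)x$, so $\Phi$ is continuous. If $p<\infty$ and $\Phi$ is unbounded, choose $x_n$ with $\Vert x_n\Vert_p\le2^{-n}$ and $\Vert\Phi(x_n)\Vert_q\ge n$. Writing $x_n=ha_n$ as in Lemma~\ref{factor}, we get $n\le\Vert\Phi(h)a_n\Vert_q\le\Vert\Phi(h)\Vert_q$ for all $n$, which is impossible. So the homomorphisms form a subspace of $B(L^p,L^q)$, and it is clearly closed.

If $T\in B(L^p,L^q)$ and $\delta(T)=0$, then $eT=Te$ for all projections $e$, by Proposition~\ref{primary}(i) and \eqref{proj}. The projections span a norm dense subspace of $\M$, so $T$ is a homomorphism.
\end{proof}

It is shown in \cite[Corollary~2.11]{AEGV} that the continuity of $T$ can be dropped in the last step. We do not need this refinement later, but it too has a direct proof, by a gliding hump.

\begin{proposition}
Let $0<p,q\le\infty$, and let $T\colon L^p\to L^q$ be a linear map with $\alpha(T)=0$, for instance one with $\delta(T)=0$. Then $T\in\Hom_\M(L^p,L^q)$.
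\end{proposition}

\begin{proof}
Fix $x\in L^p$ and a self-adjoint $a\in\M$. On the abelian von Neumann algebra $\A$ generated by $a$ and $1$, define $D(b)=T(xb)-T(x)b$. By \eqref{proj}, $D(e)=0$ and $D(be)=D(b)e$ for each projection $e\in\A$.

Suppose that $y=D(a)\ne0$, and let $f$ be the least projection of $\A$ that dominates the right support of $y$. Each non-zero projection $e\le f$ of $\A$ satisfies $D(ae)=ye\ne0$. Hence $ae\notin\mathbb{C}e$, and $e$ is not minimal in $\A$. It follows that $\A$ contains an infinite sequence of mutually orthogonal non-zero projections $e_n\le f$. Choose linear combinations $c_n$ of projections of $\A$ with $\Vert a-c_n\Vert\le4^{-n}\Vert ye_n\Vert_q$, and put
\[
b=\sum_n2^n\Vert ye_n\Vert_q^{-1}(a-c_n)e_n\in\A .
\]
Then $D(b)e_n=D(be_n)=2^n\Vert ye_n\Vert_q^{-1}ye_n$, so $\Vert D(b)\Vert_q\ge2^n$ for all $n$. This contradiction shows that $T(xa)=T(x)a$.
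\end{proof}

\section{Distance estimates}\label{s3}

By Proposition~\ref{primary}, hyperreflexivity will follow once the distance from $T$ to $\Hom_\M(L^p,L^q)$ is bounded by a multiple of $\Vert\ad(T)\Vert$.

\subsection{Extreme exponents and injective algebras}

For the extreme exponents we repeat the short argument of \cite[Theorem~3.7]{AEGV}.

\begin{theorem}\label{ends}
Let $1\le p,q\le\infty$, with $p=\infty$ or $q=1$. Then every $T\in B(L^p,L^q)$ satisfies
\[
\dist\bigl(T,\Hom_\M(L^p,L^q)\bigr)\le\Vert\ad(T)\Vert\le2\pi\alpha(T).
\]
\end{theorem}

\begin{proof}
If $p=\infty$, put $\xi=T(1)$; then $T(x)-\xi x=\ad(T)(x)(1)$. If $p<\infty$ and $q=1$, choose $\xi\in L^{p^*}$ with $\Tr(T(x))=\Tr(\xi x)$ for all $x\in L^p$; then
\[
\Tr\bigl((T(x)-\xi x)a\bigr)=\Tr\bigl(T(x)a-T(xa)\bigr)\qquad(a\in\M).
\]
In either case $\Vert T(x)-\xi x\Vert_q\le\Vert\ad(T)\Vert\Vert x\Vert_p$.
\end{proof}

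For injective algebras, \cite{AEGV} uses Haagerup's mean on the semigroup of isometries \cite{Ha}. It is enough to average over compact groups, in the manner of Schwartz \cite{Sc} and Christensen \cite{Ch}. We use two known facts.
\begin{itemize}
\item An injective von Neumann algebra $\M$ is approximately finite-dimensional: for each finite set $F\subset\M$ and each $\sigma$-strong$^*$ neighbourhood $V$ of zero, there is a finite-dimensional $*$-subalgebra $\N$ with $F\subset\N+V$. This is Connes's theorem \cite{Co}, extended to arbitrary preduals by Elliott \cite{El}.
\item If a bounded net $(a_j)$ in a von Neumann algebra converges strongly to $a$, then $\Vert a_jx-ax\Vert_p\to0$ for all $x\in L^p$ and $p<\infty$ \cite[Lemma~2.3]{JS}.
\end{itemize}

\begin{theorem}\label{inj}
Suppose that $\M$ is injective and $1\le p,q\le\infty$. Then every $T\in B(L^p,L^q)$ satisfies
\[
\dist\bigl(T,\Hom_\M(L^p,L^q)\bigr)\le\Vert\ad(T)\Vert\le2\pi\alpha(T).
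\]
Consequently $\Hom_\M(L^p,L^q)$ is hyperreflexive with constant at most $2\pi$.
\end{theorem}

\begin{proof}
By Theorem~\ref{ends} we may assume that $p,q^*<\infty$. Then $B(L^p,L^q)$ is the dual of the projective tensor product of $L^p$ and $L^{q^*}$. Let $(\N_j)$ be the net of algebras given by the first fact, indexed by the pairs $j=(F,V)$, with the unit of $\M$ adjoined. Using normalized Haar measure on the unitary group of $\N_j$, put
\[
\Phi_j=\int uTu^*\,du .
\]
Then $\Phi_j$ is an $\N_j$-module homomorphism. Since $T-uTu^*=(Tu-uT)u^*$, we have $\Vert T-\Phi_j\Vert\le\Vert\ad(T)\Vert$. After passing to a subnet, $(\Phi_j)$ has a weak$^*$ limit $\Phi$, and $\Vert T-\Phi\Vert\le\Vert\ad(T)\Vert$.

Let $a\in\M$ be a self-adjoint contraction. There are self-adjoint $a_j\in\N_j$ converging strongly to $a$. They may be taken to be contractions because, as in the proof of Kaplansky's density theorem, truncation to $[-1,1]$ is strongly continuous on self-adjoint operators. For $x\in L^p$ and $y\in L^{q^*}$, the second fact shows that $xa_j=(a_jx^*)^*\to xa$ and $a_jy\to ay$ in norm. As $(\Phi_j)$ is bounded, we may pass to the limit in
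\[
\Tr\bigl(\Phi_j(xa_j)y\bigr)=\Tr\bigl(\Phi_j(x)a_jy\bigr)
\]
to obtain $\Phi(xa)=\Phi(x)a$. Thus $\Phi\in\Hom_\M(L^p,L^q)$.
\end{proof}

\subsection{Arbitrary von Neumann algebras}

\begin{theorem}\label{general}
Let $1\le q<p\le\infty$. Put $C_{p,q}=2\pi$ if $p=\infty$ or $q=1$. Otherwise put $C_{p,q}=12\pi m2^m$, where $m=\max\{r,r^*\}$ and $\frac1r=\frac1q-\frac1p$. Then, for every von Neumann algebra $\M$ and every $T\in B(L^p,L^q)$,
\[
\dist\bigl(T,\Hom_\M(L^p,L^q)\bigr)\le C_{p,q}\,\alpha(T).
\]
Consequently $\Hom_\M(L^p,L^q)$ is hyperreflexive with constant at most $C_{p,q}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{ends} we may assume that $1<q<p<\infty$. The exponents $t=q^*$ and $s=r^*$ then lie in $(1,\infty)$ and satisfy $\frac1p+\frac1t=\frac1s$. The functional $\varphi(x,y)=\Tr(T(x)y)$ on $L^p\times L^t$ is $\Vert\ad(T)\Vert$-balanced. By Theorem~\ref{bil} and duality, there is $\xi\in L^r$ such that
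\[
\Vert T(x)-\xi x\Vert_q\le6m2^m\Vert\ad(T)\Vert\Vert x\Vert_p\qquad(x\in L^p).
\]
The map $x\mapsto\xi x$ is a homomorphism, so Proposition~\ref{primary} completes the proof.
\end{proof}

Theorems~\ref{refl}, \ref{inj}, and \ref{general} together contain the theorem of \cite{AEGV} stated in the Introduction. When $\ad(T)=0$, the last proof also recovers, for $1<q<p<\infty$, the theorem of Junge and Sherman that every continuous homomorphism is left multiplication by an element of $L^r$.

\begin{remark}
For $1<q<p<\infty$ one can take $C_{p,q}=96\pi(m-1)$. Ricard and Xu \cite[Theorem~2]{RX}, extending an inequality of Ball, Carlen, and Lieb, proved that
\[
\Vert z+w\Vert_s^2+\Vert z-w\Vert_s^2\ge2\Vert z\Vert_s^2+2(s-1)\Vert w\Vert_s^2\qquad(z,w\in L^s)
\]
for $1<s\le2$, and the reverse inequality for $2<s<\infty$. In the proof of Theorem~\ref{bil}, let $Z$ and $Z'$ be independent random variables, each equal to $z_i$ with probability $\lambda_i$, and put $c=1/(m-1)$. Since $\E Z'=0$, we have $\E\Vert Z-\rho Z'\Vert_s^2\ge\E\Vert Z\Vert_s^2$ for every scalar $\rho$.

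If $s\le2$, the choice $z=(Z+Z')/2$, $w=(Z-Z')/2$ gives $\E\Vert Z+Z'\Vert_s^2\le4-c$. If $s>2$, the choice $z=Z$, $w=cZ'/2$ gives $\E\Vert Z+cZ'/2\Vert_s^2\le1+c/2$, whence $\E\Vert Z+Z'\Vert_s\le(1+c/4)+(1-c/2)$. In both cases $\E\Vert Z+Z'\Vert_s\le2-c/4$. So we may take $\kappa=1-c/8$ in \eqref{gain}, which gives $d\le48(m-1)\varepsilon$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEGV}
J. Alaminos, J. Extremera, M. L. C. Godoy, and A. R. Villena,
Hyperreflexivity of the space of module homomorphisms between non-commutative $L^p$-spaces,
\emph{J. Math. Anal. Appl.} \textbf{498} (2021). Results are numbered as in arXiv:2004.11032.

\bibitem{Ar}
W. Arveson, Interpolation problems in nest algebras,
\emph{J. Funct. Anal.} \textbf{20} (1975), 208--233.

\bibitem{CS}
F. Cabello S\'anchez, Nonlinear centralizers in homology II. The Schatten classes, arXiv:1910.08774.

\bibitem{Ch}
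E. Christensen, Perturbations of operator algebras II,
\emph{Indiana Univ. Math. J.} \textbf{26} (1977), 891--904.

\bibitem{Co}
A. Connes, Classification of injective factors,
\emph{Ann. of Math.} \textbf{104} (1976), 73--115.

\bibitem{Do}
R. G. Douglas, On majorization, factorization, and range inclusion of operators on Hilbert space,
\emph{Proc. Amer. Math. Soc.} \textbf{17} (1966), 413--415.

\bibitem{El}
G. A. Elliott, On approximately finite-dimensional von Neumann algebras, II,
\emph{Canad. Math. Bull.} \textbf{21} (1978), 415--418.

\bibitem{FK}
T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators,
\emph{Pacific J. Math.} \textbf{123} (1986), 269--300.

\bibitem{Ha}
U. Haagerup, All nuclear $C^*$-algebras are amenable,
\emph{Invent. Math.} \textbf{74} (1983), 305--319.

\bibitem{JS}
M. Junge and D. Sherman, Noncommutative $L^p$ modules,
\emph{J. Operator Theory} \textbf{53} (2005), 3--34.

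\bibitem{K1}
N. J. Kalton, The three space problem for locally bounded $F$-spaces,
\emph{Compositio Math.} \textbf{37} (1978), 243--276.

\bibitem{K2}
N. J. Kalton, Trace-class operators and commutators,
\emph{J. Funct. Anal.} \textbf{86} (1989), 41--74.

\bibitem{La}
D. R. Larson, Hyperreflexivity and a dual product construction,
\emph{Trans. Amer. Math. Soc.} \textbf{294} (1986), 79--88.

\bibitem{LS}
A. I. Loginov and V. S. Shulman, Hereditary and intermediate reflexivity of $W^*$-algebras,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{39} (1975), 1260--1273.

\bibitem{O}
OpenAI, Kadison's similarity theorem through uniform derivation estimates,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PX}
G. Pisier and Q. Xu, Non-commutative $L^p$-spaces,
\emph{Handbook of the geometry of Banach spaces}, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{Ra}
Y. Raynaud, On ultrapowers of non commutative $L_p$ spaces,
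\emph{J. Operator Theory} \textbf{48} (2002), 41--68.

\bibitem{RX}
\'E. Ricard and Q. Xu, A noncommutative martingale convexity inequality,
\emph{Ann. Probab.} \textbf{44} (2016), 867--882.

\bibitem{Ru}
W. Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, 1987.

\bibitem{RD}
B. Russo and H. A. Dye, A note on unitary operators in $C^*$-algebras,
\emph{Duke Math. J.} \textbf{33} (1966), 413--416.

\bibitem{Sc}
J. Schwartz, Two finite, non-hyperfinite, non-isomorphic factors,
\emph{Comm. Pure Appl. Math.} \textbf{16} (1963), 19--26.

\bibitem{Te}
M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras},
Notes, University of Copenhagen, 1981.

\end{thebibliography}

\end{document}
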